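# The Single Vector Equivalence Technique

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that two external fermions of arbitrary masses are equivalent to one four-vector, subject to no linear constraint. Any matrix element becomes a trace involving this vector. The correspondence is rational and covariant, needs no reference direction, and has $p\cdot p'$ as its only kinematic denominator. One formula therefore covers massive and massless fermions, threshold, and massive forward scattering. We extend the technique to every even dimension $D\ge4$ with the minimal number of components, and determine exactly which denominators are possible. A scheme that assigns a two-component spinor to each fermion cannot have the same singularities. In odd dimensions $D\ge5$ no minimal equivalent exists.

## 1. Introduction

An open fermion line in a Feynman diagram contributes a factor

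$$
\mathcal M=\bar u(p)\,\Gamma\,u(p')=\mathrm{tr}\{\Gamma X\},\qquad X=u(p')\bar u(p).\tag{1}
$$

Here $\Gamma$ is a string of gamma matrices, possibly with free indices. We write $m,m'$ for the masses and $z=p\cdot p'$. To evaluate $\mathcal M$ without squaring it, one needs a covariant description of $X$.

Yehudai's Vector Equivalence technique [1] expresses $X$ through the vector and axial currents $V$ and $V_5$. It uses eight components for four spin states and is confined to four dimensions. It also divides by a fermion mass. This division cannot be avoided with these currents, because for massless fermions both vanish on two of the four states.

Other methods remove some of these drawbacks.

- Explicit spinors and their covariant versions [2, 3] involve a frame or a reference vector.
- The diagonal spin basis [4] and the singlet and triplet projectors [5] use only physical momenta, but contain square roots. The projectors of ref. [6] express polarizations through the momenta of the process.
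- Eliminating one chirality with the Dirac equation [7] leaves a two-component spinor for each fermion, and hence a single chiral current. The price is a denominator $mm'$. Massive spinor-helicity variables [8] reach the massless limit by keeping both chiralities.
- A massive fermion can be treated as a massless one in six dimensions [9]. The resulting current has a smooth massless limit, but has six components and two constraints.

We prove three results which, to our knowledge, are new.

**A.** In four dimensions there is an explicit covariant linear bijection between the spin states of the pair and the complex four-vectors. The map and its inverse are rational, and their only kinematic denominators are powers of $z$.

**B.** In every even dimension $D\ge4$, the pair is equivalent to antisymmetric tensors of ranks $D/2-1,\ D/2-3,\dots$, with one component per spin state. A nonzero polynomial $\Delta(m,m',z)$ can serve as the only denominator of such an equivalence if and only if a power of $\Delta$ is divisible by a nonzero polynomial

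$$
N=(\alpha^2+\beta^2)\,mm'+2\alpha\beta\,z,\qquad \alpha,\beta\in\mathbb C[m,m',z].\tag{2}
$$

**C.** If singularities at complex momenta are allowed only at $z=t\,mm'$, with $t$ constant, a single fermion has no minimal covariant equivalent, even with square roots. In odd dimensions $D\ge5$ the pair has none, whatever the denominator.

The chiral current is the case $\alpha=1,\ \beta=0$ of B, and the denominator $z$ is the case $\alpha=1,\ \beta=i$. Result C shows that the second case requires treating the two fermions together.

Section 2 derives A, and sec. 3 proves B and C. In sec. 4 we return to the excited-neutrino example of ref. [1] and obtain massless amplitudes on which $V$ and $V_5$ vanish. Section 5 concludes. The appendix lists explicit components.

## 2. The Single Vector Equivalence Technique

As in ref. [1], we describe an anti-fermion by reversing the sign of its mass. Momenta and masses may be complex. Let $\mathcal E$ be the space of matrices satisfying

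$$
(\not p'-m')X=X(\not p-m)=0.\tag{3}
$$

For nonzero momenta each Dirac equation has two independent solutions. Thus $\mathcal E$ has dimension four and is spanned by the products $u(p')\bar u(p)$.

When $m=m'=0$, the space $\mathcal E$ contains $P_{L,R}\not p'\not p$, where $P_{L,R}=(1\mp\gamma_5)/2$. These two states have $V=V_5=0$ but trace $2z$. They contribute to Yukawa and dipole interactions, so a formula valid for all masses must retain them.

Define

$$
\Lambda=\not p+m,\qquad \Lambda'=\not p'+m',\qquad \Omega=1+i\gamma_5,\qquad \bar\Omega=1-i\gamma_5,
$$

and the bilinears

$$
j^\mu=\mathrm{tr}\{\gamma^\mu\Omega X\},\qquad S=\mathrm{tr}\{\Omega X\},\qquad S'=\mathrm{tr}\{\bar\Omega X\}.\tag{4}
$$

Since $\gamma^\mu\Omega=\bar\Omega\gamma^\mu$, equation (3) gives

$$
j\cdot p=mS,\qquad j\cdot p'=m'S'.\tag{5}
$$

We first reconstruct $X$ from these six numbers. Every $4\times4$ matrix $Z$ obeys the Fierz identity

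$$
\mathrm{tr}\{Z\}-\gamma_5\,\mathrm{tr}\{\gamma_5Z\}-\gamma_\mu\,\mathrm{tr}\{\gamma^\mu Z\}
=\gamma_\mu Z\gamma^\mu-Z+\gamma_5Z\gamma_5 .\tag{6}
$$

Indeed, both sides multiply $1,\gamma^\nu,\sigma^{\nu\rho},\gamma^\nu\gamma_5,\gamma_5$ by $4,-4,0,0,-4$ respectively. Put $Z=\Omega X$ and multiply on the left by $\Omega$. With $\gamma_5\Omega=i\bar\Omega$, $\Omega\bar\Omega=2$ and $\Omega^2=2i\gamma_5$, we obtain

$$
S\Omega+S'\bar\Omega-\Omega\not j=2\gamma_\mu X\gamma^\mu-2i\gamma_5X+2iX\gamma_5 .\tag{7}
$$

Equation (3) implies

$$
\Lambda'\gamma_\mu X=2p'_\mu X,\qquad X\gamma^\mu\Lambda=2p^\mu X,\qquad \Lambda'\gamma_5X=X\gamma_5\Lambda=0 .
$$

Placing (7) between $\Lambda'$ and $\Lambda$ therefore gives

$$
8z\,X=\Lambda'\,(S\Omega+S'\bar\Omega-\Omega\not j)\,\Lambda .\tag{8}
$$

In substance this is the six-dimensional current of ref. [9], with the two masses pointing along orthogonal extra dimensions. The new step is to eliminate $S$ and $S'$ without dividing (5) by the masses.

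Between $\Lambda'$ and $\Lambda$, one may replace $\Omega\not p$ by $m\Omega$, and $\Omega\not p'$ by $m'\bar\Omega$. For any $x,y$, the right side of (8) is thus unchanged when $(j,S,S')$ is replaced by

$$
A=j+xp+yp',\qquad \hat S=S+xm,\qquad \hat S'=S'+ym' .\tag{9}
$$

Fix two arbitrary nonzero mass scales $Q,Q'$, and choose, in this order,

$$
x=\frac{Q'-m'}{z}\,S',\qquad y=\frac{Q-m}{z}\,\hat S .\tag{10}
$$

This defines the equivalent vector $A$. From (5),

$$
\begin{aligned}
A\cdot p&=m\hat S+yz=Q\hat S,\\
A\cdot p'&=m'\hat S'+xz=Q'\hat S'-m'(Q'-m')\,y .
\end{aligned}
$$

Both scalars can now be read off from $A$:

$$
\hat S=\frac{A\cdot p}{Q},\qquad \hat S'=\frac{A\cdot(p'+\kappa p)}{Q'},\qquad
\kappa=\frac{m'(Q-m)(Q'-m')}{Qz}.\tag{11}
$$

Substituting in (8) and (1), we find for every string $\Gamma$

$$
\boxed{\;\mathcal M=\frac1{8z}\,\mathrm{tr}\big\{\Gamma\,(\not p'+m')\,(Y-\Omega\not A)\,(\not p+m)\big\},\qquad
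Y=\frac{A\cdot p}{Q}\,\Omega+\frac{A\cdot(p'+\kappa p)}{Q'}\,\bar\Omega .\;}\tag{12}
$$

For $z\ne0$, the map $X\mapsto A$ is a linear map between four-dimensional spaces with a left inverse. It is therefore bijective, which proves result A.

Equation (12) has the form $\mathcal M=J\cdot A$. Since the four spin states give a basis of vectors $A$, the vector $J$ is unique. Two strings agree between all on-shell spinors exactly when they give the same $J$, so no Gordon identities remain to be imposed.

For physical momenta, $z$ vanishes only if both fermions are massless and collinear. The equivalence is also uniformly well conditioned. Work in the rest frame of $p+p'$ and take $Q,Q'$ to be the energies $E,E'$. Then $z=EE'+\mathbf p^2\ge EE'$. Both maps are unchanged by separate rescalings of $(p,m,Q)$ and $(p',m',Q')$, so we may set $E=E'=1$. Every momentum component, both masses and $1/z$ then have modulus at most one. Hence the matrices of $X\mapsto A$ and $A\mapsto X$ are bounded by a constant independent of all masses and energies.

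The scales cancel in $\mathcal M$, but a rational formula covering the massless case needs at least one. Suppose that a covariant rational map $\Phi:X\mapsto A$ were homogeneous of degree $d$ in the momenta at $m=m'=0$. Reversing both momenta multiplies it by $(-1)^d$. This reversal is also a complex Lorentz transformation, which sends $X$ to $\gamma_5X\gamma_5$ and $A$ to $-A$. Thus $\Phi(\gamma_5X\gamma_5)=(-1)^{d+1}\Phi(X)$, and $\Phi$ annihilates either the even or the odd states.

## 3. Arbitrary Dimension and the Possible Denominators

Let $D\ge4$ be even. Write the spinor space as $\Sigma=\Sigma_+\oplus\Sigma_-$, with chiral projectors $P_\pm$. Choose the charge conjugation matrix with $C\gamma^{\mu T}C^{-1}=\gamma^\mu$, and put $\psi=C\bar u(p)^T$ and $\psi'=u(p')$. This identifies

$$
\mathcal E=W\otimes W',\qquad W=\ker(\not p-m),\qquad W'=\ker(\not p'-m').
$$

The space $\mathcal E$ has dimension $2^{D-2}$. So does

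$$
T=\Sigma_+\otimes\Sigma_-,
$$

which by the standard Fierz decomposition consists of the antisymmetric tensors of ranks $D/2-1,\ D/2-3,\dots$. For $D=4$ it is the space of four-vectors.

Call a nonzero polynomial $\Delta(m,m',z)$ *admissible* if there is a family of linear maps $\Phi:\mathcal E\to T$ with three properties:

1. It is covariant under proper Lorentz transformations, and hence under their complexification.
2. It is given by a matrix whose entries are polynomials in $p,p',m,m'$ divided by a power of $\Delta$.
3. It is bijective at every complex on-shell point with $p\neq0$, $p'\ne0$ and $\Delta\ne0$.

Constant mass scales are allowed, and we set them to one.

### 3.1 The plane of the two momenta

Let $G=z^2-m^2m'^2$. When $G\ne0$, the momenta span a nondegenerate plane. As in the diagonal spin basis [4], we classify states by the rotations transverse to this plane.

Write $\Sigma=\mathbb C^2\otimes H$. Here $H=H_+\oplus H_-$ is the transverse spinor space, and $n=\dim H_\pm$. The chirality matrix is $\sigma_3$ times the transverse chirality, so

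$$
\Sigma_+=(e_1\otimes H_+)\oplus(e_2\otimes H_-),\qquad
\Sigma_-=(e_2\otimes H_+)\oplus(e_1\otimes H_-).\tag{13}
$$

A nonzero momentum in the plane, its mass and its spinors can be written as

$$
\not p=\begin{pmatrix}0&a^2\\ b^2&0\end{pmatrix}\otimes1,\qquad m=ab,\qquad
\psi=\begin{pmatrix}a\\ b\end{pmatrix}\otimes\chi,\qquad \chi\in H,\tag{14}
$$

and likewise with primes. With $\xi=ab'$ and $\eta=a'b$, we have

$$
\xi\eta=mm',\qquad \xi^2+\eta^2=2z,\qquad (\xi^2-\eta^2)^2=4G.\tag{15}
$$

A boost in the plane acts on spinors as $\mathrm{diag}(\lambda,\lambda^{-1})\otimes1$, and on the parameters as

$$
(a,b,a',b')\mapsto(\lambda a,\ b/\lambda,\ \lambda a',\ b'/\lambda).\tag{16}
$$

Equations (13) and (14) identify both $\mathcal E$ and $T$ with $H\otimes H$. We label its four blocks $++$, $--$, $+-$ and $-+$, and call the last two *mixed*.

### 3.2 Condition (2) is necessary

Let $\Delta$ be admissible. Multiplying $\Phi$ by a power of $\Delta$, we may take it to be polynomial.

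Choose a weight vector $\chi\in H_+$ of the transverse rotations. The weights of $H$ are $(\pm\frac12,\dots,\pm\frac12)$, each occurring once. The weight of $\chi\otimes\chi$ therefore occurs only once in $H\otimes H$. By covariance, $\Phi$ multiplies this vector by a polynomial $f(a,b,a',b')$.

The image lies along $e_1\otimes e_2$, which is boost invariant. So $f$ is invariant under (16), and is a polynomial in $m,m',\xi,\eta$. Reversing $(a,b)$ fixes $p$ and $m$ but reverses $\psi$, so we may take $f$ odd in $(\xi,\eta)$. The relations

$$
\xi\eta=mm',\qquad \xi^3=2z\xi-mm'\eta,\qquad \eta^3=2z\eta-mm'\xi
$$

then reduce it to $f=\alpha\xi+\beta\eta$, with $\alpha,\beta\in\mathbb C[m,m',z]$.

Bijectivity requires $f\ne0$ whenever $\Delta\ne0$ and the momenta are nonzero. Exchanging $a\leftrightarrow b$ and $a'\leftrightarrow b'$ preserves these conditions and exchanges $\xi$ with $\eta$. Under the same conditions, therefore,

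$$
(\alpha\xi+\beta\eta)(\alpha\eta+\beta\xi)=N\tag{17}
$$

is nonzero.

Every triple $(m,m',z)$ off the curve $z=mm'=0$ is attained with nonzero momenta. To see this, solve (15) with $\xi\ne0$ and take $(a,b,a',b')=(1,m,m'/\xi,\xi)$. Hence $N$ is not the zero polynomial, and $\Delta$ vanishes on the surface $N=0$ outside that curve. By continuity it vanishes on the whole surface. Hilbert's Nullstellensatz now shows that $N$ divides a power of $\Delta$.

### 3.3 Condition (2) is sufficient

It is enough to construct $\Phi$ for $\Delta=N$. All coefficients will lie in the ring $\mathcal R=\mathbb C[m,m',z,1/N]$, and none will depend on $D$.

For the four pairs $(\phi,\phi')$ in the table below, define covariant polynomial maps

$$
\Phi_i(\psi\otimes\psi')=P_+\phi\otimes P_-\phi',\qquad
\Phi_i'(\psi\otimes\psi')=P_+\phi'\otimes P_-\phi .
$$

By (13) and (14), $\Phi_i$ multiplies each block by a number. We collect the two mixed multipliers in a pair $g_i$.

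| $i$ | $(\phi,\phi')$ | $++$ | $--$ | $g_i$ on $(+-,\,-+)$ |
|---|---|---|---|---|
| 0 | $(\psi,\ \psi')$ | $\xi$ | $\eta$ | $(aa',\ bb')$ |
| 1 | $(\not p'\psi,\ \psi')$ | $m'\eta$ | $m'\xi$ | $(a'^3b,\ b'^3a)$ |
| 2 | $(\psi,\ \not p\psi')$ | $m\eta$ | $m\xi$ | $(a^3b',\ b^3a')$ |
| 3 | $(\not p'\psi,\ \not p\psi')$ | $\eta^3$ | $\xi^3$ | $mm'\,g_0$ |

For pairs $g=(g^+,g^-)$ and $h=(h^+,h^-)$, define $g\cdot h=\frac12(g^+h^-+g^-h^+)$. Direct multiplication gives

$$
mg_1+m'g_2=2z\,g_0,\qquad
(g_i\cdot g_j)_{i,j=0}^2=\begin{pmatrix}
mm'&m'z&mz\\
m'z&mm'^3&2z^2-m^2m'^2\\
mz&2z^2-m^2m'^2&m^3m'
\end{pmatrix}.\tag{18}
$$

Let $L$ be the $\mathcal R$-span of $g_0,g_1,g_2$. Given an expansion $g=\sum c_ig_i$, write $\Phi[g]=\sum c_i\Phi_i$ and $\Phi'[g]=\sum c_i\Phi_i'$.

The maps $\Phi_i'$ preserve the $++$ and $--$ blocks and exchange the mixed ones. If we identify the two mixed blocks by transposing their factors, then $\Phi[g]+\Phi'[h]$ acts on them as

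$$
\begin{pmatrix}g^+&h^+\\ h^-&g^-\end{pmatrix},\qquad\text{with determinant }(g+h)\cdot(g-h).\tag{19}
$$

**The equal-chirality blocks.** Put

$$
\tilde\Phi=\frac1N\Big[\alpha\beta\,(\Phi_3+mm'\Phi_0)+\tfrac12(\alpha^2+\beta^2)(m\Phi_1+m'\Phi_2)\Big].
$$

By the table, (15) and (18), this map acts as $\eta$ on $++$ and as $\xi$ on $--$. Its mixed pair is $(\tilde N/N)\,g_0$, where

$$
\tilde N=2\alpha\beta\,mm'+(\alpha^2+\beta^2)z .
$$

Thus $\alpha\Phi_0+\beta\tilde\Phi$ acts on $++$ and $--$ by the two factors in (17), which are nonzero when $N\ne0$. Its mixed pair is $\zeta g_0$, with $\zeta=\alpha+\beta\tilde N/N$.

At $z=\pm mm'$ we have $\tilde N=\pm N$ and $N=(\alpha\pm\beta)^2mm'$. The polynomial $N^3-(\alpha N+\beta\tilde N)^2mm'$ therefore vanishes on both surfaces, and is divisible by $G$. Hence

$$
\rho=1-\frac{\zeta^2mm'}{N}\ \in\ G\,\mathcal R .\tag{20}
$$

**The mixed blocks.** We have $\not p'\not p=\mathrm{diag}(\eta^2,\xi^2)$ and $\not p\not p'=\mathrm{diag}(\xi^2,\eta^2)$. The polynomial operator

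$$
K=\tfrac14\,\big(\not p'\not p\otimes1-1\otimes\not p\not p'\big)^2\tag{21}
$$

on $T$ therefore vanishes on $++$ and $--$, and equals $G$ on the mixed blocks. It lets us change the mixed matrix by multiples of $G$ without disturbing the other blocks. In view of (19), we need $k,l\in L$ with

$$
k\equiv l\equiv\zeta g_0\pmod{GL},\qquad k\cdot l=N .\tag{22}
$$

We find them by the standard algebraic device of lifting a unimodular row with an invertible entry. Set

$$
e=(\alpha^2+\beta^2)m'g_0+\alpha\beta\,g_1 .
$$

By (18), $Ng_0=me+\alpha\beta m'g_2$. The Gram determinant of $(g_0,g_2)$ is $-m^2G$, so that of $(e,g_2)$ is $-N^2G$. Moreover

$$
\zeta g_0=k_1e+k_2g_2,\qquad k_1=\frac{\zeta m}{N},\qquad k_2=\frac{\zeta\alpha\beta m'}{N}.
$$

With $\nu=\zeta m'(1-k_2)$, define

$$
k=\zeta g_0+\rho\,(1-k_2)\,g_2=k_1e+(1-\nu k_1)\,g_2 .
$$

Since $N$ is invertible in $\mathcal R$, Cramer's rule gives $r\in L$ with $r\cdot e=\nu G$ and $r\cdot g_2=G$. Then $r\cdot k=G$.

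By (20), $k\equiv\zeta g_0$ modulo $GL$, and $k\cdot k=N+G\tau$ for some $\tau\in\mathcal R$. Consequently $k\cdot(k-\tau r)=N$, and

$$
l=k-\frac{G\tau}{N}\,(k-\tau r)
$$

satisfies (22).

Now write $(k+l)/2=\zeta g_0+G\delta$ and $(k-l)/2=G\delta'$, with $\delta,\delta'\in L$. The required map is

$$
\Phi=\alpha\Phi_0+\beta\tilde\Phi+K\,\big(\Phi[\delta]+\Phi'[\delta']\big).\tag{23}
$$

**Bijectivity.** Suppose $N\ne0$. If $G\ne0$, the multipliers on $++$ and $--$ have product $N$, and the mixed matrix has determinant $k\cdot l=N$. So $\Phi$ is bijective.

If $G=0$, then $N=(\alpha\pm\beta)^2mm'$ forces $mm'\ne0$. Wherever $mm'\ne0$, the map $\Phi_0$ is bijective, because the Dirac equation recovers one chirality from the other. The block forms give

$$
\det(\Phi\,\Phi_0^{-1})=\Big(\frac{N}{mm'}\Big)^{2n^2}
$$

on the dense set $G\ne0$. By continuity this also holds at $G=0$, so $\Phi$ is bijective there too.

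Finally, $N\ne0$ implies $p,p'\ne0$. On this affine variety, $\Phi$ is a fibrewise invertible map of algebraic vector bundles. Its inverse is regular, which means polynomial up to a power of $N$. This completes the proof of B.

Every $N$ vanishes at $z=mm'=0$, so some denominator is unavoidable. The homogeneous admissible denominators of lowest mass dimension are exactly the nonzero combinations $c_1z+c_2mm'$. Each arises from constants with $(\alpha\pm\beta)^2=c_2\pm c_1$. Among these, $z$ alone is unchanged when a fermion is replaced by an anti-fermion. For equal masses one can instead use $z-m^2=-\frac12(p-p')^2$, the pole of a photon or gluon attached to the pair.

### 3.4 Single fermions and odd dimensions

Let $D$ be even and $\Delta=z-t\,mm'$. Suppose there were covariant linear bijections from $W$ to a fixed Lorentz representation, depending continuously on $p,p',m,m'$ throughout the complex region $\Delta\ne0$. We allow them to be defined on a covering space of this region, with covariance understood along paths of Lorentz transformations. This includes roots of $\Delta$.

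The weight vector $\chi$ is sent to a multiple $f(a,b,a',b')\ne0$ of a fixed vector, since its weight space is one-dimensional. The boost acts on that vector as $\lambda^w$, so $f$ acquires the factor $\lambda^w$ under (16). The value $\lambda=-1$ is the rotation by $2\pi$, which acts as $-1$ on $W$. Hence $w$ is odd, and $f$ has nonzero winding number along the loop $|\lambda|=1$.

This loop, however, is contractible in the region

$$
2\Delta=\xi^2+\eta^2-2t\,\xi\eta\ne0 .
$$

Start at a point with $\xi\eta\ne0$. The loop is the diagonal of the torus

$$
(\lambda_1a,\ b/\lambda_2,\ \lambda_2a',\ b'/\lambda_1),\qquad |\lambda_1|=|\lambda_2|=1,
$$

on which $\Delta$ is constant. To contract the $\lambda_1$ circle, multiply $a$ and $b'$ by a common complex factor that moves from 1 to 0. Only finitely many values of this factor give $\Delta=0$, and the path can avoid them. At the endpoint $2\Delta=\eta^2\ne0$. The $\lambda_2$ circle contracts in the same way, and hence so does the diagonal.

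A contractible loop lifts to a contractible loop in any covering space. A continuous nonvanishing function has winding number zero along it. This contradiction proves the first part of C.

The same argument shows that, for these denominators in $D=4$, no other representation can replace the four-vector. The rotation weights of $\mathcal E$ are $1,0,0,-1$. The only other candidates are therefore $(1,0)\oplus(0,0)$ and $(0,1)\oplus(0,0)$. In both, the state of rotation weight 1 has $w\ne0$.

Now let $D\ge5$ be odd, and take a generic pair of momenta. The transverse spinor space $H$ is irreducible. Under transverse rotations, $\mathcal E\cong H\otimes H^*$ contains each antisymmetric tensor of rank $0,\dots,(D-3)/2$ exactly once, and these are irreducible and inequivalent.

Suppose $\mathcal E$ were covariantly isomorphic to a fixed Lorentz representation $T'$. Reversal of all $D-1$ spatial axes is a proper rotation. It commutes with the transverse generators and reverses the boost generator in the plane. The eigenspaces of opposite boost weights in $T'$ are thus equivalent transverse representations. Since no representation occurs twice, every boost weight is zero. The Lorentz algebra is simple, so it acts trivially on $T'$. This is impossible, because $\mathcal E$ contains a transverse vector. The proof of C is complete.

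## 4. Example: $e^+e^-\to W^+W^-$ with an Excited Neutrino

Consider the excited-neutrino exchange diagram of ref. [1], with the couplings $c,d$ as written there. Let $p_1,\dots,p_4$ be the momenta of $e^-,e^+,W^-,W^+$, and put $F_i=\frac12[\not\epsilon_i^{\,*},\not p_i]$. Apart from a constant and the propagator denominator, the string is the sum of

$$
\Gamma_{\rm odd}=(c^2-d^2)\,F_4(\not p_3-\not p_1)F_3,\qquad
\Gamma_{\rm even}=m_{\nu^*}(c-d\gamma_5)^2F_4F_3 .
$$

In ref. [1] the second term becomes a trace with coefficient $m_{\nu^*}/m_e$.

In (12) we take $p=p_2$, $m=-m_e$, $p'=p_1$ and $m'=m_e$. Then $z=s/2-m_e^2\ge s/4$, where $s=(p_1+p_2)^2$, and

$$
\begin{aligned}
8z\,\mathcal M={}&\mathrm{tr}\Big\{\Gamma_{\rm odd}\big[-\not p_1\Omega\not A\not p_2+m_e(Y\not p_2-\not p_1Y)+m_e^2\,\Omega\not A\big]\Big\}\\
&+\mathrm{tr}\Big\{\Gamma_{\rm even}\big[\not p_1Y\not p_2+m_e(\not p_1\Omega\not A-\Omega\not A\not p_2)-m_e^2\,Y\big]\Big\}.
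\end{aligned}\tag{24}
$$

The electron mass can be set to zero term by term.

Do so, and take $p_{1,2}=\frac{\sqrt s}{2}(1,0,0,\pm1)$, with the time component first, and $Q=Q'=\sqrt s/2$. By the appendix, the two states with $V=V_5=0$ have

$$
A_\pm=\sqrt s\,(1,0,0,\pm i),\qquad Y_\pm=2\sqrt s\,(1\mp\gamma_5).
$$

These vectors are combinations of $p_1$ and $p_2$, so the odd trace vanishes. We are left with

$$
\mathcal M_\pm=\frac{m_{\nu^*}(c\mp d)^2}{2\sqrt s}\,\mathrm{tr}\{F_4F_3(1\pm\gamma_5)\not p_1\not p_2\}.
$$

For two longitudinal bosons, with the polarization conventions of ref. [1], one has $F_4=-F_3$ and $F_3^2=m_W^2$. Therefore

$$
\mathcal M_\pm=-m_{\nu^*}(c\mp d)^2\,m_W^2\sqrt s .\tag{25}
$$

Direct multiplication of the spinors in the appendix gives the same value.

## 5. Conclusion

One four-vector, defined by (9) and (10), replaces two external fermions of any masses. Equation (12) turns every fermion line into a trace linear in that vector. The trace contains at most three additional slashed vectors, against two in ref. [1]. In return it has no inverse masses, no redundant components and no exceptional physical configuration other than a massless collinear pair.

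Equation (23) extends the equivalence to every even dimension $D\ge4$. The number of components is minimal, and (2) gives all possible denominators. The impossibility statements about singularities refer to complex on-shell momenta. They do not conflict with formulas that are regular only in the physical region or that use a reference direction.

## Appendix

We use the chiral representation of ref. [1]:

$$
\gamma^\mu=\begin{pmatrix}0&\sigma_+^\mu\\ \sigma_-^\mu&0\end{pmatrix},\qquad
\sigma_\pm^\mu=(1,\pm\boldsymbol\sigma),\qquad
\gamma_5=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
$$

Let $u=(u_L,u_R)$, $\omega=1+i$ and $\bar\omega=1-i$. For real momenta in any frame, (4) becomes

$$
\begin{aligned}
j^\mu&=\omega\,u_R^\dagger\sigma_+^\mu u_R'+\bar\omega\,u_L^\dagger\sigma_-^\mu u_L',\\
S&=\bar\omega\,u_R^\dagger u_L'+\omega\,u_L^\dagger u_R',\\
S'&=\omega\,u_R^\dagger u_L'+\bar\omega\,u_L^\dagger u_R' .
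\end{aligned}
$$

If both momenta lie along the third axis, take $a=\sqrt{E+p^3}$ and $b=\pm\sqrt{E-p^3}$, with $ab=m$. The spinors are

$$
u_\uparrow=(b,0,a,0)^T,\qquad u_\downarrow=(0,a,0,b)^T .
$$

With $\xi=ab'$, $\eta=a'b$ and $n_\pm=(1,0,0,\pm1)$, the bilinears are as follows.

| $(u,u')$ | $j$ | $S$ | $S'$ |
|---|---|---|---|
| $\uparrow\uparrow$ | $\omega\,aa'n_++\bar\omega\,bb'n_-$ | $\bar\omega\xi+\omega\eta$ | $\omega\xi+\bar\omega\eta$ |
| $\downarrow\downarrow$ | $\bar\omega\,aa'n_++\omega\,bb'n_-$ | $\omega\xi+\bar\omega\eta$ | $\bar\omega\xi+\omega\eta$ |
| $\uparrow\downarrow$ | $(\omega\xi-\bar\omega\eta)(0,1,-i,0)$ | $0$ | $0$ |
| $\downarrow\uparrow$ | $(\omega\eta-\bar\omega\xi)(0,1,i,0)$ | $0$ | $0$ |

The vector $A$ follows from (9) and (10), and equals $j$ in the last two rows. The square roots here come from the choice of normalized spin states, not from the equivalence. In the massless example of sec. 4, $a=b'=0$ and $a'=b=s^{1/4}$, and the first two rows give $A_+$ and $A_-$.
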